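\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{List Decodable Subspace Recovery via Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

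\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
When outliers form the majority of a dataset, a learner can at best name a few candidate explanations of it. In list decodable subspace recovery, an $\alpha$ fraction of the points lie near an unknown $k$ dimensional subspace of $\R^d$, the rest are adversarial, and the task is to output $O(1/\alpha)$ subspaces, one of them close to the truth. Raghavendra and Yau solved this problem for noisy Gaussian inliers using the sum-of-squares hierarchy and certifiable anticoncentration. We give a short elementary proof of their theorem. The algorithm guesses a few inliers, projects their second moment matrix onto the convex set of reweighted second moments of the data, and takes the top eigenspace. A greedy pass shortens the resulting list. The analysis needs only a fourth moment bound and ordinary anticoncentration. The error and list size are unchanged, and the running time for accuracy parameter $\eta$ improves from $d^{O(1/\eta^4)}$ to $2^{O(1/\eta^4)}d^{O(1)}$.
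\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Robust statistics asks what can be learned about a distribution when only an $\alpha$ fraction of the data comes from it and an adversary supplies the rest. For $\alpha$ near $1$ one expects a single accurate estimate. For $\alpha\le 1/2$ the adversary can plant several equally convincing sets of inliers, so the natural goal is a list of $O(1/\alpha)$ estimates that contains an accurate one. This is list decodable learning \cite{BBV08,CSV17}.

In subspace recovery the parameter is a subspace near which the inliers lie. It is easy to see why a short list exists. The inliers are anticoncentrated, so any subspace of the right dimension that fits a noticeable share of them is close to the true one. The difficulty is to find such a subspace. Raghavendra and Yau \cite{RY20} did so by expressing the anticoncentration argument as a sum-of-squares (SoS) proof and rounding a pseudoexpectation of high degree. We show that random sampling and least squares are enough.

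\paragraph{Results.}
We prove the following form of the main theorem of \cite{RY20}.

\begin{theorem}\label{thm:main}
Let $P$ be the projection onto a $k$ dimensional subspace of $\R^d$, let $X_1^*,\dots,X_N^*$ be independent samples from $N(0,I_d)$, and put
\[
X_i=PX_i^*+\gamma_i,\qquad\text{where}\qquad \sum_{i=1}^N\norm{\gamma_i}^2\le\eps N .
\]
Suppose that $\tilde X_1,\dots,\tilde X_N\in\R^d$ satisfy $\tilde X_i=X_i$ for all $i$ in a set $\cS\subseteq[N]$ of size at least $\alpha N$. The noise, the set $\cS$ and the other points may depend arbitrarily on the samples.

There are an absolute constant $C$ and a randomized algorithm with the following guarantee. For every $\eta>0$, given $k,\alpha,\eta$ and the points $\tilde X_i$, where $N\ge Ck^4/\eta$, it runs in time $2^{O(1/\eta^4)}d^{O(1)}$ and outputs $O(1/\alpha)$ projections $\Pi_1,\dots,\Pi_\ell$ of rank $k$. With probability at least $0.99$,
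\[
\min_j\norm{P-\Pi_j}_F^2\le O\Big(\frac{\eps}{\eta^2\alpha^5}+\frac{k\eta}{\alpha^5}\Big).
\]
\end{theorem}

Theorem~1.1 of \cite{RY20} gives the same error and list size, in the same corruption model, with $d^{O(1/\eta^4)}$ samples and time. It follows from Theorem~\ref{thm:main}, since the problem is trivial unless $d\ge2$ and $\eta\le1$.

The proof rests on one observation. Suppose we guess $m$ inliers, where $m$ does not depend on $k$ or $d$. Their second moment matrix $A$ has rank at most $m$, so it is in general a very poor estimate of the second moment matrix $\Sigma$ of all the inliers. But for each data point $y$, the number $y^TAy$ is an average of $m$ independent scalars with mean $y^T\Sigma y$. It is therefore accurate up to about $\norm y^2/\sqrt m$. Now $\Sigma$ is a reweighted second moment matrix of the data, and when we project $A$ onto the convex set of all such matrices, \emph{only these numbers enter the error bound} (Lemma~\ref{lem:projection}). The projection is thus a good estimate of $\Sigma$.

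Apart from elementary probability and linear algebra, we use two textbook facts: the Vapnik--Chervonenkis theorem for halfspaces, and the convergence rate of a first order method for least squares. No lemma of \cite{RY20} is used.

\subsection{Related Work}

\paragraph{Subspace Recovery.}
See \cite{LM18} for a survey. Hardt and Moitra \cite{HM13} recover the subspace when $\alpha>k/d$ and the data are in general position. Guessing inliers is the principle of RANSAC \cite{FB81}. There the guessed points must span the subspace, so the number of guesses is exponential in $k$. The sampling algorithm of Deshpande and Pratap \cite{DP20} also draws a number of points that grows with $k$, and the recent tests of Jia and Vijayaraghavan \cite{JV26} concern subspaces of constant dimension. Our guessed points need not span the subspace.

\paragraph{List Decodable Learning and the Sum of Squares.}
The proof in \cite{RY20} builds on the SoS algorithms for list decodable regression \cite{KKK19,RY19}. It needs a polynomial approximation that certifies Gaussian anticoncentration, an SoS proof of resilience, a norm minimization over pseudoexpectations, and rounding by conditioning. Bakshi and Kothari \cite{BK21} treated the problem concurrently. Using certifiable hypercontractivity, they obtain Frobenius error $O(1/\alpha)$ in fixed polynomial time. They, and Ivkov and Kothari \cite{IK22}, also obtain arbitrarily small error by SoS, with longer lists. The closest work without SoS is the recursive spectral multifilter of Diakonikolas, Kane, Lee, Pensia and Pittas \cite{DKLPP23}, which list decodes a Gaussian covariance to relative Frobenius error $\poly(1/\alpha)$.

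The fixed polynomial time bounds of \cite{BK21,DKLPP23} do not grow with $k$, and in this respect they are stronger than Theorem~\ref{thm:main}. They do not tend to zero with $\eta$, and they are stated without additive noise, so as stated they do not imply it.

\paragraph{Origins of the Techniques.}
Each of our ingredients has a precedent. Guessing a small sample of an unknown solution, in order to estimate its interaction with every data point, is the exhaustive sampling of Arora, Karger and Karpinski \cite{AKK99}; see also \cite{KSS04} for clustering. Denoising an estimate by projecting it onto a polytope that contains the truth is the projection mechanism of Nikolov, Talwar and Zhang \cite{NTZ13}, and Lemma~\ref{lem:projection} is the usual basic inequality for least squares. Lemma~\ref{lem:resilience} is a resilience statement in the sense of \cite{SCV18}, and is the uncertified counterpart of Theorem~3.1 of \cite{RY20}. Lemma~\ref{lem:rounding} follows the curvature argument of Vu and Lei \cite{VL13}. Setting aside a few directions of large variance, and pruning a long list, are familiar from list decodable mean estimation \cite{DKKLT21,DKS18}. Our contribution is to combine them so that no certificate is needed.

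\section{List Decoding via Least Squares}

We write $\avg_{i\in T}$ for the uniform average over a set $T$, and $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Projections are orthogonal, $k\ge1$, and $\iprod{A,B}=\Tr(A^TB)$ for matrices. The cost of a point $y$ under a projection $\Pi$ is
\[
\Phi(y,\Pi)=\norm{y-\Pi y}^2=\iprod{I-\Pi,yy^T}.
\]
Running times count operations on real numbers. We assume random access to the input and treat eigendecomposition as a polynomial time primitive.

\subsection{Reweighted Second Moments}

Given $y_1,\dots,y_N\in\R^d$, define the convex set
\begin{equation}\label{eq:K}
\cK=\Big\{\frac{2}{\alpha N}\sum_{j=1}^N w_j\,y_jy_j^T\ :\ w\in[0,1]^N\Big\}.
\end{equation}
It contains the second moment matrix of any $\alpha N/2$ or more of the points.

\begin{lemma}[Projection]\label{lem:projection}
Let $\Sigma,Z\in\cK$, and let $A$ be a matrix with $\norm{Z-A}_F^2\le\norm{\Sigma-A}_F^2+\zeta$. Then
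\[
\norm{Z-\Sigma}_F^2\le\zeta+\frac4\alpha\,\avg_{j\in[N]}\big|y_j^T(A-\Sigma)y_j\big| .
\]
\end{lemma}

\begin{proof}
Expanding the hypothesis gives $\norm{Z-\Sigma}_F^2\le\zeta+2\iprod{A-\Sigma,Z-\Sigma}$. By \eqref{eq:K}, $Z-\Sigma$ is a linear combination of the matrices $y_jy_j^T$ with coefficients of absolute value at most $2/(\alpha N)$.
\end{proof}

\subsection{Resilience}

We need two properties of the noiseless points $p_i=PX_i^*$. The algorithm never has to verify them.

\begin{definition}\label{def:regular}
Points $p_1,\dots,p_N$ in the range of $P$ are \emph{$\alpha$-regular} if, for every $u\in\R^d$,
\begin{align}
\avg_{i\in[N]}\iprod{p_i,u}^4&\le4\norm u^4,\label{eq:fourth}\\
\avg_{i\in T}\iprod{p_i,u}^2&\ge\frac1{32}\Big(\frac{|T|}{N}\Big)^2\norm{Pu}^2
\qquad\text{for all $T\subseteq[N]$ with }|T|\ge\frac{\alpha^2N}{64}.\label{eq:anti}
\end{align}
\end{definition}

\begin{lemma}\label{lem:gaussian}
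There is an absolute constant $C_0$ such that, if $N\ge C_0(k/\alpha)^4$, then $PX_1^*,\dots,PX_N^*$ are $\alpha$-regular with probability at least $0.999$.
\end{lemma}

The routine proof is in Appendix~\ref{app:anti}. It is the only place where the Gaussian distribution is used. Regularity implies that a subspace which fits many inliers is close to the true one.

\begin{lemma}[Resilience]\label{lem:resilience}
Let $p_1,\dots,p_N$ be $\alpha$-regular and let $|T|\ge\alpha^2N/64$. For all vectors $y_i$ and every projection $\Pi$ of rank $k$,
\[
\Big(\frac{|T|}{N}\Big)^2\norm{P-\Pi}_F^2\le128\,\avg_{i\in T}\big[\Phi(y_i,\Pi)+\norm{y_i-p_i}^2\big].
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:anti} over an orthonormal basis of $\ker\Pi$. The terms $\norm{Pu}^2$ add up to $\iprod{P,I-\Pi}=\frac12\norm{P-\Pi}_F^2$. The terms $\iprod{p_i,u}^2$ add up to $\Phi(p_i,\Pi)$, which is at most $2\Phi(y_i,\Pi)+2\norm{y_i-p_i}^2$.
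\end{proof}

\subsection{List-decoding}

The algorithm has two parameters: the number $m\ge1$ of points to guess, and a variance threshold $L\ge1$. It first clips the data, then generates many candidates, and finally prunes them. It does not need to know $\eps$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{List decoding via least squares}\label{algo:main}
\KwIn{points $\tilde X_1,\dots,\tilde X_N$ and parameters $k,\alpha,m,L$}
\textbf{Clipping.} Put $\rho=12k/\alpha$. Let $x_j=\tilde X_j$ if $\norm{\tilde X_j}^2\le\rho$, and $x_j=0$ otherwise. Let $R$ project onto the span of the eigenvectors of $M=\avg_{j\in[N]}x_jx_j^T$ with eigenvalue at most $L$. Put $y_j=Rx_j$, and define $\cK$ by \eqref{eq:K}.\;
\For{$\lceil14(2/\alpha)^m\rceil$ independent trials}{
\textbf{Sampling.} Draw $i_1,\dots,i_m$ independently and uniformly from $[N]$, and put $A=\frac1m\sum_{t=1}^m y_{i_t}y_{i_t}^T$.\;
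\textbf{Projection.} Find $Z\in\cK$ minimizing $\norm{Z-A}_F^2$ up to an additive $k/\sqrt m$.\;
\textbf{Rounding.} Record as a \emph{candidate} the projection onto the top $k$ eigenvectors of $Z$.\;
}
Put $W=[N]$ and $s=\lceil\alpha N/8\rceil$.\;
\While{$|W|\ge s$}{
\textbf{Pruning.} Choose a candidate $\Pi$ and a set $T\subseteq W$ of size $s$ that minimize $\max_{i\in T}\Phi(y_i,\Pi)$. Output $\Pi$, and remove $T$ from $W$.\;
}
\end{algorithm}
\medskip

\begin{theorem}\label{thm:algo}
Let $p_1,\dots,p_N$ be $\alpha$-regular points in the range of a projection $P$ of rank $k$, and let $\sum_i\norm{\gamma_i}^2\le\eps N$. Suppose that $\tilde X_i=p_i+\gamma_i$ for all $i$ in a set $\cS$ of size at least $\alpha N$. Then Algorithm~\ref{algo:main} runs in time $(2/\alpha)^m\poly(N,d,m,1/\alpha)$ and outputs at most $8/\alpha$ projections of rank $k$. With probability at least $0.999$, one of them satisfies
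\[
\norm{P-\Pi}_F^2\lesssim\frac{k}{\alpha^9\sqrt m}+\frac{k}{\alpha^6L}+\frac{L\eps}{\alpha^8}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by choosing $m$ and $L$; see Appendix~\ref{app:main}.

\section{Subspace Recovery}

In this section we prove Theorem~\ref{thm:algo}, following the steps of the algorithm. Two projections of rank $k$ are at squared distance at most $2k$, so we may assume that $\eps\le k$. Define the surviving inliers, their second moment matrix, and their displacement by
\[
G=\{i\in\cS:\norm{\tilde X_i}^2\le\rho\},\qquad
\Sigma=\avg_{i\in G}y_iy_i^T,\qquad
\nu=\avg_{i\in G}\norm{y_i-p_i}^2 .
\]
By construction,
\begin{equation}\label{eq:clipped}
\norm{y_j}^2\le\rho\ \text{ for all }j,\qquad \avg_{j\in[N]}y_jy_j^T=RMR\preceq LI .
\end{equation}
We first check that these bounds came at little cost to the inliers.

\begin{lemma}[Clipping]\label{lem:clipping}
We have $|G|\ge\alpha N/2$ and $\displaystyle\nu\lesssim\frac\eps\alpha+\frac{k}{\alpha^2L}$.
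\end{lemma}

\begin{proof}
By \eqref{eq:fourth} and Cauchy--Schwarz, $\avg_{i\in[N]}\iprod{p_i,u}^2\le2$ for unit vectors $u$. Hence $\avg_{i\in[N]}\norm{Qp_i}^2\le2\rank Q$ for every projection $Q$. Taking $Q=P$ gives $\avg_{i\in[N]}\norm{p_i+\gamma_i}^2\le4k+2\eps\le6k$. By Markov's inequality, at most $\alpha N/2$ indices have $\norm{p_i+\gamma_i}^2>\rho$. This proves the first claim.

For $i\in G$ we have $y_i-p_i=R\gamma_i-(I-R)p_i$, a sum of two orthogonal vectors. Since $\Tr M\le\rho$, the rank of $Q=I-R$ is at most $\rho/L$. Therefore $\nu\le\frac2\alpha(\eps+2\rho/L)$.
\end{proof}

In particular $\Sigma\in\cK$, and the average over $G$ of a nonnegative quantity is at most $2/\alpha$ times its average over $[N]$. The next lemma is the main step.

\begin{lemma}[Sampling]\label{lem:sampling}
Conditioned on $i_1,\dots,i_m\in G$, the matrix $Z$ of a trial satisfies
\[
\E\norm{Z-\Sigma}_F^2\lesssim\frac{k}{\alpha^3\sqrt m}+\frac{L\eps}{\alpha^2}.
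\]
\end{lemma}

\begin{proof}
Under the conditioning, the indices are independent and uniform in $G$. Fix $j\in[N]$. Since $Ry_j=y_j$, every $i\in G$ satisfies
\[
\iprod{y_i,y_j}^2=\iprod{p_i+\gamma_i,y_j}^2\le2\iprod{p_i,y_j}^2+2\iprod{\gamma_i,y_j}^2 .
\]
So we can write $\iprod{y_i,y_j}^2=U_i+V_i$ with $0\le U_i\le2\iprod{p_i,y_j}^2$ and $0\le V_i\le2\iprod{\gamma_i,y_j}^2$. The number $y_j^T(A-\Sigma)y_j$ is the difference between the sample mean of $U+V$ and its mean over $G$. Bound the contribution of $U$ by its standard deviation, and that of $V$ by the triangle inequality:
\[
\E\big|y_j^T(A-\Sigma)y_j\big|
\le\Big(\frac1m\avg_{i\in G}U_i^2\Big)^{1/2}+2\avg_{i\in G}V_i
\le\rho\sqrt{\frac{32}{\alpha m}}+4\avg_{i\in G}\iprod{\gamma_i,y_j}^2 .
\]
The second step uses \eqref{eq:fourth} and $\norm{y_j}^2\le\rho$. By \eqref{eq:clipped}, the average of the last term over $j\in[N]$ is at most $4L\avg_{i\in G}\norm{\gamma_i}^2\le8L\eps/\alpha$. Now apply Lemma~\ref{lem:projection} with $\zeta=k/\sqrt m$.
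\end{proof}

We measure a candidate by the quantity that appears in Lemma~\ref{lem:resilience},
\[
\tau(\Pi)=\avg_{i\in G}\big[\Phi(y_i,\Pi)+\norm{y_i-p_i}^2\big]=\iprod{I-\Pi,\Sigma}+\nu .
\]

\begin{lemma}[Rounding]\label{lem:rounding}
If $\Pi$ projects onto the top $k$ eigenvectors of $Z$, then $\tau(\Pi)\lesssim\nu+\norm{Z-\Sigma}_F^2/\alpha^2$.
\end{lemma}

\begin{proof}
We have $\iprod{I-P,\Sigma}\le\nu$ because $Pp_i=p_i$, and $\iprod{P-\Pi,Z}\le0$ by the choice of $\Pi$. Hence
\[
\tau(\Pi)\le2\nu+\iprod{P-\Pi,\Sigma}\le2\nu+\iprod{P-\Pi,\Sigma-Z}\le2\nu+\norm{P-\Pi}_F\norm{Z-\Sigma}_F .
\]
Lemma~\ref{lem:resilience} with $T=G$ gives $\norm{P-\Pi}_F^2\le512\,\tau(\Pi)/\alpha^2$. By the AM--GM inequality, the last product is then at most $\tau(\Pi)/2+256\norm{Z-\Sigma}_F^2/\alpha^2$. Rearranging proves the lemma.
\end{proof}

\begin{lemma}[Pruning]\label{lem:pruning}
There are at most $8/\alpha$ rounds of pruning. For every candidate $\Pi^*$, some output $\Pi$ satisfies $\norm{P-\Pi}_F^2\lesssim\tau(\Pi^*)/\alpha^4$.
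\end{lemma}

\begin{proof}
Each round removes $s\ge\alpha N/8$ indices, which gives the first claim. Put $\tau=\tau(\Pi^*)$ and
\[
H=\big\{i\in G:\Phi(y_i,\Pi^*)+\norm{y_i-p_i}^2\le2\tau\big\}.
\]
By Markov's inequality, $|H|\ge|G|/2\ge\alpha N/4$. Call a round \emph{early} if it starts with $|W\cap H|\ge s$. In an early round, $\Pi^*$ together with $s$ indices of $W\cap H$ is a possible choice. So the pair $(\Pi,T)$ actually chosen has $\Phi(y_i,\Pi)\le2\tau$ for all $i\in T$.

After the early rounds, at most $s-1<\alpha N/8$ indices of $H$ remain. These rounds thus remove at least $\alpha N/8$ indices of $H$, and one of them has $|T\cap H|\ge\alpha^2N/64$. For that round, $\Phi(y_i,\Pi)+\norm{y_i-p_i}^2\le4\tau$ on $T\cap H$. Apply Lemma~\ref{lem:resilience} to the set $T\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
A trial draws all its indices from $G$ with probability at least $(\alpha/2)^m$. Given this, $\norm{Z-\Sigma}_F^2$ is at most twice its conditional expectation with probability at least $1/2$. Some trial has both properties, except with probability $e^{-7}<0.001$. By Lemmas~\ref{lem:clipping}--\ref{lem:rounding}, its candidate $\Pi^*$ satisfies
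\[
\tau(\Pi^*)\lesssim\frac{k}{\alpha^5\sqrt m}+\frac{k}{\alpha^2L}+\frac{L\eps}{\alpha^4}.
\]
Lemma~\ref{lem:pruning} now gives the error bound and the list size.

For the running time, a round of pruning only has to sort the costs of each candidate. The projection step is a least squares problem over a box. For instance, the Frank--Wolfe method minimizes $\norm{Z-A}_F^2$ over a compact convex set of diameter $\Delta$ up to error $O(\Delta^2/t)$, using $t$ linear minimizations \cite[Theorem~1]{Jag13}. Here $\Delta\le4\rho/\alpha$, and a linear function is minimized over $\cK$ by setting each $w_j$ to $0$ or $1$ according to the sign of its coefficient.
\end{proof}

\appendix

\section{Anticoncentration of Gaussian Samples}\label{app:anti}

Halfspaces in $\R^k$ have VC dimension $k+1$, so the Vapnik--Chervonenkis theorem reads as follows for them.

\begin{fact}[{\cite[Theorem 8.3.23]{Ver18}}]\label{fact:vc}
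Let $\mu_N$ be the empirical measure of $N$ independent samples from a probability measure $\mu$ on $\R^k$. Then $\E\sup_B|\mu_N(B)-\mu(B)|\lesssim\sqrt{k/N}$, where $B$ ranges over all open and closed halfspaces.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:gaussian}]
Identify the range of $P$ with $\R^k$, so that the $p_i=PX_i^*$ are independent copies of $g\sim N(0,I_k)$. Since $\iprod{p_i,u}=\iprod{p_i,Pu}$, it suffices to consider unit vectors $u\in\R^k$. By independence,
\[
\E\Big\lVert\avg_{i\in[N]}p_i^{\otimes4}-\E g^{\otimes4}\Big\rVert^2\le\frac{\E\norm g^8}{N}\le\frac{105k^4}{N}.
\]
For large $C_0$, Markov's inequality shows that with probability at least $0.999$ this tensor has norm at most $1$ and the supremum in Fact~\ref{fact:vc} is at most $\alpha^2/512$. Assume both.

Pairing the tensor with $u^{\otimes4}$ gives $\avg_i\iprod{p_i,u}^4\le3+1$, which is \eqref{eq:fourth}. For \eqref{eq:anti}, put $b=|T|/N\ge\alpha^2/64$. The slab $\{x:|\iprod{x,u}|\le b/4\}$ has Gaussian measure at most $b/4$ and is the difference of two nested halfspaces. Its empirical measure is therefore at most $b/4+\alpha^2/256\le b/2$. So at least half of the indices $i\in T$ have $\iprod{p_i,u}^2>b^2/16$.
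\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
If $\eta>\alpha^5$, then any projection $\Pi$ of rank $k$ satisfies $\norm{P-\Pi}_F^2\le2k\le2k\eta/\alpha^5$. So assume $\eta\le\alpha^5$.

To make the running time independent of $N$, keep only a uniformly random set of $n=\lceil Ck^4/\eta\rceil$ indices. For large $C$, each of the following holds with probability at least $0.999$.
\begin{itemize}
\item The retained points $PX_i^*$ are $(\alpha/2)$-regular. Indeed, they are still independent Gaussians and $n\ge Ck^4/\alpha^4$, so Lemma~\ref{lem:gaussian} applies.
\item Their total squared noise is at most $1000\,\eps n$, by Markov's inequality.
\item At least $\alpha n/2$ of the retained indices lie in $\cS$. This follows from Chebyshev's inequality, since their number is hypergeometric, with mean at least $\alpha n\ge C$ and variance at most its mean.
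\end{itemize}
Apply Theorem~\ref{thm:algo} to the retained points, with $\alpha/2$ and $1000\,\eps$ in place of $\alpha$ and $\eps$, and with
\[
m=\Big\lceil\frac1{\alpha^8\eta^2}\Big\rceil,\qquad L=\frac1{\alpha\eta}.
\]
The list has at most $16/\alpha$ members. With overall probability at least $0.99$, one of them satisfies
\[
\norm{P-\Pi}_F^2\lesssim\frac{k\eta}{\alpha^5}+\frac{\eps}{\eta\alpha^9}\le\frac{k\eta}{\alpha^5}+\frac{\eps}{\eta^2\alpha^5},
\]
where the last step uses $\eta\le\alpha^4$. Finally, $1/\alpha\le\eta^{-1/5}$ gives $m\log(4/\alpha)\lesssim\alpha^{-9}\eta^{-2}\le\eta^{-4}$. The running time is thus $(4/\alpha)^m\poly(n,d,m,1/\alpha)=2^{O(1/\eta^4)}d^{O(1)}$.
\end{proof}

\end{document}
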